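\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cohom}{\mathrm{Cohom}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\title{Heteroclinic Orbits and the Existence of Cohomogeneity $1$\\ Minimal Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
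We prove an existence theorem for minimal submanifolds of cohomogeneity $1$, in every codimension. Let a compact Lie group act isometrically on a closed Riemannian manifold, with principal orbits of dimension $m$. If the action has a singular orbit, or if the manifold has finite fundamental group, then there is an invariant minimal submanifold of dimension $m+1$ which is smoothly immersed away from at most two singular orbits. The same conclusion holds for every orbit dimension that degenerates somewhere, and any two components of the singular set are joined by a chain of such submanifolds. For circle actions these are chains of branched minimal spheres.

The submanifolds correspond to geodesics of the Hsiang--Lawson metric, which is incomplete and degenerates along a stratified set. We obtain them as heteroclinic orbits of a smooth mechanical system on the manifold itself. The main tool is an invariant function, convex in a suitable sense near all singular strata at once, which prevents min-max sequences from collapsing.
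\end{abstract}

\tableofcontents

\section{Introduction} \label{sec.intro}
In this work we construct minimal submanifolds of a closed Riemannian manifold $(M,g)$ that are unions of one-parameter families of orbits of a compact group of isometries $G$. The subject goes back to Hsiang--Lawson \cite{HL}. They showed that, among principal orbits, an invariant submanifold is minimal exactly when its image in $M/G$ is minimal for a metric weighted by the volume of the orbits. Minimal submanifolds of cohomogeneity $0$ are then critical points of the volume function, and one always exists: take an orbit of largest volume. Those of cohomogeneity $1$ are geodesics of the metric
\begin{equation} \label{eqn.HL}
\mathcal V^2\, g_{M/G}, \qquad \mathcal V = \text{volume of the orbit}.
\end{equation}
This reduction lies behind the minimal hyperspheres of Hsiang \cite{Hsiang} and Tomter \cite{Tomter}, the hypertori of Carlotto--Schulz \cite{CS}, and the recent examples of Firester--Tsiamis \cite{FT} and Lai--Wei \cite{LW}. In each of these works the action and the metric are explicit, and the geodesic is found by studying an ODE in the plane.

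For a general action the first question is whether \eqref{eqn.HL} has any geodesic that yields a compact object in $M$. The theorem of Lyusternik--Fet \cite{LF} does not apply. The metric \eqref{eqn.HL} vanishes on the singular orbits, these form a stratified set with corners of any codimension, and $M/G$ is often contractible.

Variational methods have answered the corresponding question for invariant \emph{hypersurfaces}. We mention Pitts--Rubinstein \cite{PR}, Ketover \cite{Ketover}, Liu \cite{Liu} and Wang \cite{Wang}, where the action has cohomogeneity at least $3$. The closest earlier result is due to Caju--Gaspar--Marx-Kuo \cite{CGM}, who treat actions of cohomogeneity $2$ without exceptional orbits. There a hypersurface has cohomogeneity $1$, and they obtain one whose singular set has codimension at least $7$. Once the action has cohomogeneity $3$ or more, submanifolds of cohomogeneity $1$ have higher codimension. Min-max over $1$-cycles is then only expected to give geodesic networks, and to our knowledge there has been no general existence theorem. We prove one here.

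\subsection{Statement of Results}
Throughout, $(M,g)$ is smooth, closed and connected, and $G$ is a compact Lie group acting on it by isometries. We write
\[
M_m=\{x\in M : \dim G\cdot x=m\}.
\]
An orbit is \emph{singular} if it has smaller dimension than the principal orbits. The codimension of a principal orbit is denoted by $\cohom(G)$.

\begin{definition}
An \emph{$m$-chord} is a $G$-equivariant minimal immersion $F\colon G/K\times\R\to M$ of finite volume, with $\dim G/K=m$ and image in $M_m$, such that the orbits $F(G/K\times\{t\})$ converge as $t\to\pm\infty$ to orbits $\cO_\pm$ of dimension less than $m$. We call $\cO_\pm$ the \emph{ends} of the chord. They may coincide.
\end{definition}

The closure of the image of a chord is the image together with its two ends, which have codimension at least $2$ in it. The chords we construct are stationary varifolds in all of $M$ (Lemma \ref{lem.immersion}). Our main result is the following.

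\begin{theorem} \label{thm.main}
If $M_m$ is not closed, then $M$ contains an $m$-chord. Moreover, given $z\in\overline{M_m}\setminus M_m$, the chord can be chosen with an end meeting the connected component of $z$ in $\bigcup_{j<m}M_j$.
\end{theorem}

No assumption is made on curvature, dimension, cohomogeneity or exceptional orbits. Taking $m$ to be the dimension of a principal orbit gives the existence theorem announced above.

\begin{corollary} \label{cor.existence}
Let $\cohom(G)\ge 2$, and let the principal orbits have dimension $m$. Suppose that the action has a singular orbit, or that $\pi_1(M)$ is finite. Then $M$ contains a $G$-invariant minimal submanifold of dimension $m+1$ and finite volume, which is either closed and smoothly immersed, or an $m$-chord.
\end{corollary}

When the singular set is disconnected we obtain more solutions.

\begin{theorem} \label{thm.chain}
Let the principal orbits have dimension $m$, let $Z$ be the union of the singular orbits, and let $b$ be the number of components of $Z/G$. Then any two of these components are joined by a finite chain of $m$-chords, in which consecutive chords have ends in a common component. In particular, there are at least $b-1$ such chords with distinct images.
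\end{theorem}

For circle actions the ends are removable singularities.

\begin{corollary} \label{cor.circle}
Let $S^1$ act nontrivially and isometrically on $M$. Every component of the fixed point set meets an invariant branched minimal two-sphere. Any two components are joined by a chain of such spheres.
\end{corollary}

We do not claim that chords are embedded. In general they are not smooth at their ends: in \S\ref{sec.appendix} we give an action for which every $2$-chord is singular at both of them.

\subsection{An explanation of the hypothesis in Corollary \ref{cor.existence}}
The only case left open is that of an action with no singular orbits on a manifold with infinite fundamental group. Then $M/G$ is an orbifold, \eqref{eqn.HL} is a Riemannian metric on it, and the problem is to find a closed geodesic. Conversely, every compact Riemannian orbifold is such a quotient of its frame bundle, with constant $\mathcal V$. Removing the hypothesis is therefore equivalent to proving that every compact Riemannian orbifold of positive dimension has a closed geodesic. This is the problem studied by Guruprasad--Haefliger \cite{GH}, and we do not resolve it. Singular orbits, which are the source of the analytic difficulty, turn out to remove this topological one.

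\subsection{Paper outline}
\begin{enumerate}
\item In \S\ref{sec.background} we replace $\mathcal V^2$ by a smooth function $U$ on $M$. By the Maupertuis principle, chords come from zero energy solutions of $\ddot y=\frac12\n U$ that are asymptotic to $\{U=0\}$ in both time directions. Such solutions are classical near a nondegenerate maximum of the potential; see Bolotin--Kozlov \cite{BK} and Benci--Giannoni \cite{BG}. Here $U$ may vanish to high order, on a set that is not a manifold.

\item In \S\ref{sec.convex} we build the convex function that replaces nondegeneracy. It plays the role of the vector fields in Palamodov's instability theorem \cite{Palamodov}, but is constructed directly from the Killing fields.

\item In \S\ref{sec.minmax} we carry out the min-max construction. Sweeping out by a relative homotopy class is an idea from Bolotin's work on librations \cite{Bolotin}. Joining two sets by minimization is as in Rabinowitz \cite{Rabinowitz}.

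\item In \S\ref{sec.ends} we show that each end converges to a single orbit, and we prove the results stated above.
\end{enumerate}

\section{Background} \label{sec.background}
We use the slice theorem \cite{Bredon} in the following form. Let $\nu_z$ be the normal space of $G\cdot z$ at $z$. Every point near $G\cdot z$ is a translate of $\exp_z w$ for some small $w\in\nu_z$, and the isotropy group of $\exp_z w$ is the stabilizer of $w$ in $G_z$. An invariant neighborhood of $G\cdot z$ is equivariantly diffeomorphic to $G\times_{G_z}\nu_z$.

We write $\mathfrak g_z$ for the Lie algebra of $G_z$, and $X\cdot v$ for its linear action on $T_zM$. This action is skew-symmetric and preserves $\nu_z$. We also set $P_x=T_x(G\cdot x)$.

\subsection{The volume potentials}
Fix an $\mathrm{Ad}$-invariant inner product on $\mathfrak g$ and an orthonormal basis $X_1,\dots,X_l$. We identify elements of $\mathfrak g$ with Killing fields on $M$. Put $\sigma_0=1$ and
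\[
\sigma_k(x)=\sum_{i_1<\dots<i_k}|X_{i_1}\wedge\dots\wedge X_{i_k}|^2(x).
\]
This is the $k$th elementary symmetric function of the Gram matrix $\langle X_a,X_b\rangle(x)$. It is therefore independent of the basis, smooth and $G$-invariant. It vanishes exactly on the orbits of dimension less than $k$. As for any nonnegative smooth function on a closed manifold, there is a constant $C_0$ such that
\begin{equation} \label{eqn.glaeser}
|\n\sigma_k|\le C_0\sqrt{\sigma_k}, \qquad\text{and}\qquad \Hess\sigma_k\ge0 \ \text{ on } \{\sigma_k=0\}.
\end{equation}
From now on we fix $m$ and write $U=\sigma_m$.

\begin{lemma} \label{lem.orbit}
Let $x\in M_m$.
\begin{enumerate}
\item[(i)] If $K\subset G_x$ is a closed subgroup of finite index, then the orbit map $G/K\to G\cdot x$ has constant Jacobian $\sqrt{U(x)}$.
\item[(ii)] The mean curvature vector of $G\cdot x$ at $x$ is $-\n U/2U$.
\item[(iii)] For every smooth invariant function $u$ we have $\frac12\langle\n U,\n u\rangle=U\tr_{P_x}\Hess u$ at $x$.
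\end{enumerate}
\end{lemma}

\begin{proof}
Choose the basis so that $X_1,\dots,X_m$ span $\mathfrak g_x^\perp$. The only nonzero wedge product in $U(x)$ is then $X_1\wedge\dots\wedge X_m$, which gives (i). An invariant vector field $Y$ satisfies $\n_YX_a=\n_{X_a}Y$, so at $x$
\[
Y(U)=2\big\langle\n_Y(X_1\wedge\dots\wedge X_m),\,X_1\wedge\dots\wedge X_m\big\rangle=2U\dv_{P_x}Y.
\]
Taking $Y=\n u$ gives (iii). Let $\vec H$ be the mean curvature vector of the orbit. The vector $\vec H+\n U/2U$ lies in $\nu_x$ and is fixed by $G_x$, so it extends to an invariant field $Y$ that is normal along the orbit. Then $\dv_{P_x}Y=-\langle\vec H,Y\rangle$, and the displayed formula gives $|Y(x)|^2=0$.
\end{proof}

\subsection{Trajectories and minimal submanifolds}
We call a smooth curve $y\colon\R\to M_m$ a \emph{trajectory} if
\begin{equation} \label{eqn.traj}
\n_t\dot y=\tfrac12\n U(y),\qquad |\dot y|^2=U(y),\qquad \dot y\perp P_y .
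\end{equation}
These curves are reparametrized horizontal geodesics of the metric $Ug$. The next lemma is the Hsiang--Lawson reduction, in a form that allows non-principal orbits.

\begin{lemma} \label{lem.immersion}
Let $y$ be a trajectory, and let $K$ be the subgroup of $G$ fixing it pointwise. Then $\dim G/K=m$, and $F(aK,t)=a\cdot y(t)$ is a minimal immersion of volume $\mathrm{vol}(G/K)\int_\R U(y)\,dt$. If this volume is finite, then $U(y(t))\to0$ as $t\to\pm\infty$, and $F$ induces a stationary varifold in $M$.
\end{lemma}

\begin{proof}
Let $x=y(0)$, let $X_1,\dots,X_m$ be an orthonormal basis of $\mathfrak g_x^\perp$, and let $X\in\mathfrak g_x$ be a unit vector. Since $X\cdot\dot y(0)\in\nu_x$ and $y$ stays in $M_m$,
\[
0=\sigma_{m+1}(y(t))\ge|X_1\wedge\dots\wedge X_m\wedge X|^2(y(t))=t^2\,U(x)\,|X\cdot\dot y(0)|^2+o(t^2).
\]
So the identity component of $G_x$ fixes $\dot y(0)$. By uniqueness for the ODE it fixes all of $y$. Hence $\dim G/K=m$, and $K$ has finite index in every $G_{y(t)}$.

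As $\dot y$ is nonzero and normal to the orbits, $F$ is an immersion. Its volume element is $\sqrt U\,|\dot y|=U$, by Lemma \ref{lem.orbit}(i). The unit tangent $v=\dot y/\sqrt U$ satisfies $\n_vv\equiv\n U/2U$ modulo $v$. The mean curvature vector of $F$ is the normal part of $\n_vv+\vec H$, and this vanishes by Lemma \ref{lem.orbit}(ii).

If the volume is finite, then $U\circ y$ is integrable and Lipschitz, so it tends to $0$. For a vector field $Y$ on $M$, the integral of its tangential divergence over $G/K\times[a,b]$ is a boundary term. That term is at most $C\big(\sqrt{U(y(a))}+\sqrt{U(y(b))}\big)$ in absolute value, which proves stationarity.
\end{proof}

\section{Convexity near the singular strata} \label{sec.convex}
An orbit of dimension $m$ that is close to a smaller orbit must wind around the stratum of the latter. It therefore sees the positive part of the Hessian of a function vanishing on that stratum.

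\begin{lemma} \label{lem.local}
Let $z\in M_j$ with $j<m$. There are $\kappa>0$ and an invariant open neighborhood $B$ of $G\cdot z$ such that
\[
\tr_{P_x}\Hess\sigma_{j+1}\ge\kappa\qquad\text{for all }x\in B\cap M_m .
\]
\end{lemma}

\begin{proof}
Suppose not. By invariance there are points $x_i=\exp_zw_i\in M_m$, with $w_i\in\nu_z$ and $w_i\to0$, at which the trace is at most $1/i$. Since $m>j$, the Lie algebra $\mathfrak g_z$ does not annihilate $w_i$. Choose $Y_i\in\mathfrak g_z$ with $|Y_i\cdot w_i|=1$.

After passing to a subsequence, $Y_i\cdot w_i$ converges to a unit vector $v\in\nu_z$. The vectors
\[
Y_i(x_i)=d(\exp_z)_{w_i}(Y_i\cdot w_i)\in P_{x_i}
\]
also converge to $v$. By skew-symmetry, each $Y_i\cdot w_i$ is orthogonal to the vectors annihilated by $\mathfrak g_z$, and hence so is $v$. Thus $X\cdot v\ne0$ for some unit vector $X\in\mathfrak g_z$.

Let $X_1,\dots,X_j$ be an orthonormal basis of $\mathfrak g_z^\perp$. Since $X\cdot v\in\nu_z$,
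\[
\sigma_{j+1}(\exp_zsv)\ge|X_1\wedge\dots\wedge X_j\wedge X|^2(\exp_z sv)=s^2\,\sigma_j(z)\,|X\cdot v|^2+o(s^2).
\]
As $\sigma_j(z)>0$, we get $\Hess\sigma_{j+1}(v,v)>0$. A subsequence of the planes $P_{x_i}$ converges to a plane containing $v$. By \eqref{eqn.glaeser}, the trace of $\Hess\sigma_{j+1}$ on that plane is positive. This is a contradiction.
\end{proof}

We now combine these functions over all strata. A logarithmic cutoff makes the negative part of each Hessian as small as we like.

\begin{proposition} \label{prop.convex}
Let $m\geq1$. There are a smooth invariant function $f$ on $M$ and an open set $O\supset\{U=0\}$ such that
\[
\Hess f\ge-\tfrac12\,g\ \text{ on }M,\qquad\qquad \tfrac12\langle\n U,\n f\rangle\ge U\ \text{ on }O\cap\big(M_m\cup\{U=0\}\big).
\]
\end{proposition}

\begin{proof}
Let $\eta=1/(2m^2)$ and $O_{-1}=\emptyset$. For $j=0,\dots,m-1$ we construct a smooth invariant function $u_j$ and an open set $O_j\supset\{\sigma_{j+1}=0\}$ such that:
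\begin{enumerate}
\item[(a)] $\Hess u_j\ge-\eta g$ on $M$;
\item[(b)] at each $x\in O_j\cap M_m$ we have $\tr_{P_x}\Hess u_i\ge2$ for some $i\le j$.
\end{enumerate}

Suppose this has been done up to $j-1$, and write $\sigma=\sigma_{j+1}$. The set $\{\sigma=0\}\setminus O_{j-1}$ is compact and lies in $M_j$. By Lemma \ref{lem.local}, there are $\kappa>0$ and an open neighborhood $B$ of this set with $\tr_{P_x}\Hess\sigma\ge\kappa$ on $B\cap M_m$.

Given $r>0$, choose a smooth function $\phi$ on $[0,\infty)$ with
\[
\phi'=2/\kappa\ \text{ on some }[0,r_0],\qquad 0\le\phi'\le2/\kappa,\qquad\phi'=0\ \text{ on }[r,\infty),\qquad|s\phi''(s)|\le r .
\]
This is possible because $\int_0^r ds/s$ diverges. Put $u_j=\phi(\sigma)$, so that
\[
\Hess u_j=\phi'(\sigma)\Hess\sigma+\phi''(\sigma)\,d\sigma\otimes d\sigma .
\]
By \eqref{eqn.glaeser}, the second term is at least $-C_0^2r\,g$. The first term is supported in $\{\sigma\le r\}$. By \eqref{eqn.glaeser} and compactness, it is at least $-o(1)g$ as $r\to0$. So (a) holds for small $r$, and (b) holds with $O_j=O_{j-1}\cup(B\cap\{\sigma<r_0\})$.

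Let $f=u_0+\dots+u_{m-1}$ and $O=O_{m-1}$. Then $\Hess f\ge-m\eta\, g\ge-\frac12g$. On $O\cap M_m$ we have $\tr_{P_x}\Hess f\ge2-m^2\eta\ge1$, so the second inequality follows from Lemma \ref{lem.orbit}(iii). On $\{U=0\}$ both of its sides vanish.
\end{proof}

\section{Min-max for heteroclinic trajectories} \label{sec.minmax}
In this section $H\subset G$ is a closed subgroup, possibly trivial, and $N$ is a component of its fixed point set. Thus $N$ is a closed, connected, totally geodesic submanifold. We assume that the largest dimension of an orbit meeting $N$ is $m$, and that
\[
A=N\cap\{U=0\}
\]
is nonempty. Then $A\neq N$ and $N\setminus A\subset M_m$. The gradient of an invariant function is tangent to $N$. Its flow commutes with $G$, so it preserves $N$ and each component of $A$.

We consider two situations.
\begin{enumerate}
\item[(I)] $A$ is connected, and we put $A_1=A_2=A$.
\item[(II)] $A=A_1\sqcup A_2$, where $A_1$ and $A_2$ are closed and nonempty.
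\end{enumerate}

\begin{theorem} \label{thm.trajectory}
In either situation there is a trajectory $y\colon\R\to N\setminus A$ with $\int_\R U(y)\,dt<\infty$ such that
\[
\lim_{t\to-\infty}\dist(y(t),A_1)=\lim_{t\to+\infty}\dist(y(t),A_2)=0.
\]
\end{theorem}

\subsection{The min-max value}
In a tube $G\times_{G_z}\nu_z$ the action is real analytic. There $A$ is locally cut out by analytic equations, which say that a point is fixed by $H$ and that $X_1,\dots,X_l$ have rank less than $m$. Analytic sets are locally triangulable \cite{Loj}, so $A$ is locally contractible. Hence $A$ has finitely many components and is a retract of a neighborhood in $N$ \cite[Theorem A.7]{Hatcher}.

Join each point near $A$ to its image under the retraction by a short geodesic, and cut off. This gives $\delta>0$ and a continuous map $\rho\colon N\to N$, homotopic to the identity relative to $A$, such that
\[
\rho(W)\subset A,\qquad\text{where } W=N\cap\{U\le\delta\}.
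\]
Decreasing $\delta$, we may assume that $W\subset O$, with $O$ and $f$ as in Proposition \ref{prop.convex}. The set $W_1=W\cap\rho^{-1}(A_1)$ is open and closed in $W$, and $W_1\cap A=A_1$.

Let $\Lambda=H^1([0,1],N)$, a Hilbert manifold that is complete in its standard metric \cite{Klingenberg}. Let
\[
\cP=\{x\in\Lambda: x(0)\in A_1,\ x(1)\in A_2\}.
\]
This is a closed subset of $\Lambda$, but in general not a submanifold. To $(x,\tau)\in\Lambda\times\R$ we associate $T=e^\tau$ and the path $y(t)=x(t/T)$ on $[0,T]$. The free time action is the smooth function
\[
J(x,\tau)=\frac12\int_0^T\big(|\dot y|^2+U(y)\big)\,dt .
\]
By \eqref{eqn.glaeser}, the action of any arc joining $A$ to $\{U=\delta\}$ is at least
\begin{equation} \label{eqn.lower}
\int\sqrt{U(y)}\,|\dot y|\,dt\ge\delta/C_0 .
\end{equation}

In situation (II) we set $c=\inf_{\cP\times\R}J$. Every path in $\cP$ leaves $W$, so $c\ge\delta/C_0$.

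In situation (I), let $d=\dim N\geq1$. The map $H_d(A;\Z_2)\to H_d(N;\Z_2)\cong\Z_2$ is zero, since it factors through $N$ minus a point. So the inclusion $A\subset N$ is not a weak homotopy equivalence. Hence for some $q\ge1$ there is a map
\[
\varphi\colon(D^q,\partial D^q)\to(N,A)
\]
that is not homotopic, as a map of pairs, to a map into $A$.

View $D^q$ as $D^{q-1}\times[0,1]$ with each segment over $\partial D^{q-1}$ collapsed to a point. A continuous map $h\colon D^{q-1}\to\cP$ that sends $\partial D^{q-1}$ to constant paths then induces a map of pairs $\hat h\colon(D^q,\partial D^q)\to(N,A)$. Let $\Gamma$ be the set of continuous maps $(h,\tau)\colon D^{q-1}\to\cP\times\R$ with $h$ of this kind and $\hat h$ homotopic to $\varphi$ as a map of pairs. Approximating the paths of $\varphi$ by broken geodesics with the same endpoints shows that $\Gamma$ is nonempty. We set
\[
c=\inf_{(h,\tau)\in\Gamma}\ \max_{a\in D^{q-1}}J(h(a),\tau(a)).
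\]
If $\hat h$ had image in $W$, then $\rho\circ\hat h$ would be a map into $A$ homotopic to $\varphi$. So some path of $h$ leaves $W$, and again $c\ge\delta/C_0$.

\subsection{Almost critical paths}
Although $\cP$ is not a manifold, it is preserved by three kinds of variation: changing $T$, varying with fixed endpoints, and flowing the whole path along $\n f$. These are the only ones we need.

\begin{proposition} \label{prop.PS}
There are $H^1$ paths $y_i\colon[0,T_i]\to N$ from $A_1$ to $A_2$, and numbers $\eps_i\to0$, such that:
\begin{enumerate}
\item[(i)] $\int|\dot y_i|^2\,dt\to c$ and $\int U(y_i)\,dt\to c$;
\item[(ii)] for every $H^1$ field $\xi$ along $y_i$ that is tangent to $N$ and vanishes at the endpoints,
\[
\Big|\int\big(\langle\dot y_i,\n_t\xi\rangle+\tfrac12\langle\n U,\xi\rangle\big)\,dt\Big|\le\eps_i\,\|\n_t\xi\|_{L^2};
\]
\item[(iii)] $\int\big(\Hess f(\dot y_i,\dot y_i)+\frac12\langle\n U,\n f\rangle\big)\,dt\to0$.
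\end{enumerate}
\end{proposition}

\begin{proof}
Call a tangent vector at $(x,\tau)$ \emph{admissible} if it has the form $(\xi+\lambda\,\n f\circ x,\ \theta)$, where $\xi$ vanishes at the endpoints, $\|\n_t\xi\|_{L^2(0,T)}\le1$, and $|\lambda|,|\theta|\le1$. We claim that for each $\eps\in(0,c/2)$ the closed set
\[
S=\{(x,\tau)\in\cP\times\R:\ |J(x,\tau)-c|\le\eps\}
\]
contains a point at which $|dJ|\le\eps$ on all admissible vectors.

Suppose not. Then each point of $S$ has an admissible vector with $dJ<-\eps$. The fields vanishing at the endpoints form a smooth subbundle of $T\Lambda$, so each such vector extends to a local smooth vector field of the same form. With a partition of unity we obtain a locally Lipschitz field $\mathcal Y=(\xi+\lambda\,\n f\circ x,\ \theta)$ on $\Lambda\times\R$ such that:
\begin{itemize}
\item $\xi$ vanishes at the endpoints, $\|\n_t\xi\|_{L^2}\le2$, and $|\lambda|,|\theta|\le1$;
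\item $dJ(\mathcal Y)\le0$ everywhere, and $dJ(\mathcal Y)\le-\eps$ on $S$;
\item $\mathcal Y=0$ where $|J-c|\ge2\eps$.
\end{itemize}
Along a flow line, $\tau$ and $J$ stay bounded on bounded intervals of positive time. Hence so does the speed in $\Lambda$, and the flow exists for all positive time. The endpoints of a path move along integral curves of $\n f$, so the flow preserves $\cP\times\R$. It also fixes the constant paths in $A$, on which $J=0$. In situation (I) it therefore preserves $\Gamma$.

Take a family in $\Gamma$, or in situation (II) a single point of $\cP\times\R$, on which $J<c+\eps$. After flowing for time $3$ we have $J<c-\eps$ on it. This contradicts the definition of $c$ and proves the claim.

Apply the claim with $\eps=\eps_i\to0$. Since $\partial_\tau J=\frac12\int(U(y)-|\dot y|^2)\,dt$, the variation $\theta$ together with $J\to c$ gives (i). The variation $\xi$ gives (ii), and the variation $\lambda$ gives (iii).
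\end{proof}

The next lemma rules out collapse of the paths into the singular set.

\begin{lemma} \label{lem.noncollapse}
For large $i$, the path $y_i$ is not contained in $W$.
\end{lemma}

\begin{proof}
If $y_i$ lies in $W\subset O$, then by Proposition \ref{prop.convex} the integral in (iii) is at least
\[
-\frac12\int|\dot y_i|^2\,dt+\int U(y_i)\,dt .
\]
By (i) this tends to $c/2>0$, which contradicts (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm.trajectory}}
In situation (I), let $t_i$ be any time with $U(y_i(t_i))=\delta$. In situation (II), let $t_i$ be the last time at which $y_i\in W_1$; here too $U(y_i(t_i))=\delta$. Translate time so that $t_i=0$, and let $I_i$ be the new domain of $y_i$.

By (i) the paths are uniformly $\frac12$-H\"older continuous, so the endpoints of $I_i$ stay away from $0$. Along a subsequence, $I_i$ converges to a closed interval $I$, possibly unbounded, and $y_i$ converges locally uniformly to a path $y\colon I\to N$. We have $U(y(0))=\delta$, and $y$ sends any finite endpoint of $I$ into $A$. Moreover $\int_I(|\dot y|^2+U(y))\,dt\le2c$.

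\medskip\noindent\emph{The limit solves the equation.}
Embed $N$ isometrically in $\R^L$, with second fundamental form $\mathrm{II}$ and tangential projection $\Pi$. Fix $R>1$. For a smooth $\R^L$-valued function $\zeta$ with compact support in the interior of $I_i\cap[-R,R]$, the field $\xi=\Pi(y_i)\zeta$ satisfies $\|\n_t\xi\|_{L^2}\le C_R\|\dot\zeta\|_{L^2}$. So (ii) gives
\[
\Big|\int\big(\langle\dot y_i,\dot\zeta\rangle+\big\langle\mathrm{II}(\dot y_i,\dot y_i)+\tfrac12\n U(y_i),\,\zeta\big\rangle\big)\,dt\Big|\le C_R\,\eps_i\|\dot\zeta\|_{L^2}.
\]
It follows that on $I_i\cap[-R,R]$ we can write $\dot y_i=w_i+r_i$, where
\[
\|r_i\|_{L^2}\to0,\qquad \dot w_i=\mathrm{II}(\dot y_i,\dot y_i)+\tfrac12\n U(y_i).
\]
The $w_i$ are bounded in $L^2$ and their derivatives are bounded in $L^1$. They are thus uniformly bounded, and by Helly's theorem a subsequence converges pointwise.

Hence $\dot y_i\to\dot y$ strongly in $L^2$ on bounded intervals, with no concentration at the endpoints. The limit is a weak solution of $\ddot y=\mathrm{II}(\dot y,\dot y)+\frac12\n U(y)$, and so a smooth one. Since $N$ is totally geodesic and $\n U$ is tangent to it, $y$ solves $\n_t\dot y=\frac12\n U(y)$ in $M$.

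\medskip\noindent\emph{The limit is a trajectory.}
The energy $E=|\dot y|^2-U(y)$ is constant. If $I$ is unbounded, then $E=0$ because $y$ has finite action. If $I$ is bounded, then (i) and strong convergence give
\[
E\,|I|=\lim_{i\to\infty}\int(|\dot y_i|^2-U(y_i))\,dt=0 .
\]
Suppose that $y(t)\in A$ for some $t\in I$. Then $\dot y(t)=0$ and $\n U(y(t))=0$, so $y$ is constant. This contradicts $U(y(0))=\delta$. Therefore $I$ has no finite endpoint, so $I=\R$, and $y$ stays in $N\setminus A\subset M_m$.

For $X\in\mathfrak g$ we have
\[
\frac d{dt}\langle X,\dot y\rangle=\langle\n_{\dot y}X,\dot y\rangle+\tfrac12X(U)=0 .
\]
The constant $\langle X,\dot y\rangle$ is square integrable on $\R$, so it is zero. Thus $y$ satisfies \eqref{eqn.traj}. By Lemma \ref{lem.immersion}, $U(y(t))\to0$ as $t\to\pm\infty$. This completes the proof in situation (I).

\medskip\noindent\emph{The ends in situation (II).}
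The limit points of $y$ at either end form a connected subset of $A$, so they lie in $A_1$ or in $A_2$. For $t>0$ the paths $y_i$ avoid $W_1$, which is a neighborhood of $A_1$ in $N$. So the forward limit points lie in $A_2$.

Suppose that the backward limit points also lie in $A_2$. Given $\eta>0$, choose $t'<0$ with $\dist(y(t'),A_2)<\eta$. For large $i$, follow $y_i$ until time $t'$, and then go to $A_2$ along a shortest geodesic of $N$ in unit time. The new segment has action $O(\eta^2)$. The discarded part of $y_i$ has action at least $\delta/C_0$, by \eqref{eqn.lower}. For small $\eta$ and large $i$ we obtain a path in $\cP$ with action less than $c$, which is impossible. So the backward limit points lie in $A_1$. \qed

\section{Convergence of the ends and proofs of the main results} \label{sec.ends}
So far we know only that the trajectory approaches the set $\{U=0\}$. We now show that it does not drift along this set.

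\begin{proposition} \label{prop.ends}
Let $y$ be a trajectory with $\int_\R U(y)\,dt<\infty$. As $t\to\pm\infty$, the orbits $G\cdot y(t)$ converge to orbits of dimension less than $m$. In particular, the immersion $F$ of Lemma \ref{lem.immersion} is an $m$-chord.
\end{proposition}

\begin{proof}
By time reversal it suffices to consider $t\to+\infty$. Let $L$ be the set of limit points of the orbits $G\cdot y(t)$. It is compact, invariant and contained in $\{U=0\}$. Let $j<m$ be the largest dimension of an orbit in $L$, and pick $z\in L\cap M_j$. The function $\sigma=\sigma_{j+1}$ vanishes on $L$, so $\sigma(y(t))\to0$.

Suppose that $L\ne G\cdot z$. Let $\psi=\dist(\cdot,G\cdot z)^2$, and let $\kappa$ be given by Lemma \ref{lem.local}. Choose $r>0$ so small that $B=\{\psi\le r\}$ has the following properties:
\begin{itemize}
\item $L\not\subset B$, and $\psi$ is smooth near $B$;
\item $\tr_{P_x}\Hess\sigma\geq\kappa$ on $B\cap M_m$;
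\item $\Hess\sigma\ge-\frac\kappa4g$ on $B$.
\end{itemize}
Then choose $\eta>0$ with $(m+1)\,\eta\,|\Hess\psi|\le\kappa/4$ on $B$, and put $u=\sigma-\eta\psi$. Write $v=\dot y/|\dot y|$. While $y$ is in $B$, equation \eqref{eqn.traj} and Lemma \ref{lem.orbit}(iii) give
\[
\frac{d^2}{dt^2}\,u(y)=U\big(\Hess u(v,v)+\tr_{P_y}\Hess u\big)\ge\frac\kappa2\,U>0 .
\]

At arbitrarily late times, the trajectory comes arbitrarily close to $G\cdot z$ and also leaves $B$. So there are $a_i<s_i<b_i$ with $a_i\to\infty$ such that
\[
y([a_i,b_i])\subset B,\qquad\psi(y(a_i))=\psi(y(b_i))=r,\qquad\psi(y(s_i))\to0 .
\]
Then $u(y(a_i))$ and $u(y(b_i))$ tend to $-\eta r$, while $u(y(s_i))\to0$. This contradicts the convexity of $u\circ y$ on $[a_i,b_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $z\in\overline{M_m}\setminus M_m$. Orbit dimension is lower semicontinuous, so $\dim G\cdot z<m$. By the slice theorem there is a small $w\in\nu_z$ with $x=\exp_zw\in M_m$. The group $H=G_x$ fixes the whole geodesic from $z$ to $x$. Let $N$ be the component of its fixed point set that contains this geodesic.

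Every orbit meeting $N$ has dimension at most $\dim G/H=m$, with equality at $x$, and $z\in A$. So \S\ref{sec.minmax} applies. Let $A_1$ be the component of $z$ in $A$, and let $A_2=A\setminus A_1$ if this set is nonempty. Theorem \ref{thm.trajectory} and Proposition \ref{prop.ends} give an $m$-chord whose end $\cO_-$ meets $A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.chain}]
Take $H$ trivial, so that $N=M$ and $A=Z$. Form the finite graph whose vertices are the components of $Z/G$, with an edge between two of them whenever they contain the ends of an $m$-chord. Any partition of the vertices into two nonempty sets gives a decomposition $Z=A_1\sqcup A_2$ into closed invariant sets. By Theorem \ref{thm.trajectory} and Proposition \ref{prop.ends}, some edge joins the two sets. So the graph is connected and has at least $b-1$ edges. The image of a chord determines its ends, so different edges come from chords with different images.
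\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.existence}]
Principal orbits are dense. So if there is a singular orbit, then $M_m$ is not closed and Theorem \ref{thm.main} applies.

Otherwise $M=M_m$ and $\pi_1(M)$ is finite. Then $Q=M/G$ is a compact connected orbifold of positive dimension, and $Ug$ induces a Riemannian metric on it. Its orbifold fundamental group is a quotient of $\pi_1(EG\times_GM)$. The latter is finite, by the exact sequence
\[
\pi_1(M)\to\pi_1(EG\times_GM)\to\pi_0(G).
\]
A compact connected Riemannian orbifold of positive dimension with finite orbifold fundamental group has a closed geodesic of positive length \cite[Theorem 5.1.1]{GH}.

After reparametrization, a horizontal lift of this geodesic is a trajectory with $y(t+T)=a\cdot y(t)$ for some $T>0$ and $a\in G$. The element $a$ normalizes $K$. The immersion of Lemma \ref{lem.immersion} is invariant under $(a'K,t)\mapsto(a'a^{-1}K,\,t+T)$, so it descends to a closed manifold.
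\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.circle}]
Here $m=1$ and $Z$ is the fixed point set. We may take $U=|X|^2$, where $X$ generates the action with period $2\pi$. Let $y$ be one of the trajectories constructed for Theorems \ref{thm.main} and \ref{thm.chain}. By \eqref{eqn.traj}, the map $(\theta,t)\mapsto e^{i\theta}\cdot y(t)$ is conformal on $S^1\times\R$. It is minimal, hence harmonic, and it has finite energy.

A smooth harmonic map of finite energy from a punctured disc to a closed manifold extends smoothly over the puncture \cite[Theorem 3.6]{SU}. We obtain an equivariant conformal harmonic map $S^2\to M$, immersed away from the poles, which sends the poles to the ends of the chord.
\end{proof}

\section{Appendix} \label{sec.appendix}
\subsection{Examples}
\begin{enumerate}
\item Let $SO(3)$ act on the unit sphere $S^5\subset\mathrm{Sym}_0(\R^3)\oplus\R$ by conjugation of traceless symmetric matrices. The set $M_2$ consists of the points whose matrix is nonzero and has a double eigenvalue. It has two components, each of dimension $3$, and any $2$-chord sweeps out one of them. The closure of each is the suspension of a Veronese $\R P^2$, which is not a topological manifold at either pole. So two singular orbits must be allowed in Theorem \ref{thm.main}.

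\item Let $S^1$ act on $\mathbb{C}P^n$ linearly with distinct weights, so that there are $n+1$ fixed points. By Corollary \ref{cor.circle}, every invariant metric has at least $n$ invariant branched minimal spheres, and their union is a connected set containing all the fixed points. For the Fubini--Study metric the coordinate lines are spheres of this kind.

\item Let $G$ be a compact, connected, nonabelian Lie group of rank $k$, acting on itself by conjugation. The action has cohomogeneity $k$, and the identity is a singular orbit. So every conjugation-invariant metric has an invariant minimal submanifold of codimension $k-1$ that is smoothly immersed away from at most two conjugacy classes.
\end{enumerate}

\end{document}
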